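# The Poisson–Nernst–Planck system with measure data: existence, smoothing, and uniqueness for point charges

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the two-species Poisson–Nernst–Planck system on $\mathbb R^d$, $d\ge3$, with any diffusion exponent $m\ge1$, for arbitrary initial probability measures of finite second moment. All solutions of finite dissipation become bounded at the optimal rate and satisfy the energy identity. We prove uniqueness up to and including the scaling-critical regime. For the classical system ($d=3$, $m=1$) we also prove uniqueness for finitely many point charges, although these data are supercritical.

## 1. Introduction

Let $G$ be the fundamental solution of $-\Delta$ and put $E[w]=-\nabla G*w$, so that $\operatorname{div}E[w]=w$. The system for $z=(u,v)$ is
$$
\partial_t\rho+\operatorname{div}j_\rho=0,\qquad j_\rho=-\nabla\rho^m+\rho\, b_\rho\qquad(\rho=u,v),\tag{1}
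$$
$$
b_u=E-\nabla U,\qquad b_v=-E-\nabla V,\qquad E=E[u-v].
$$
We always assume

**(H)** $U\in C^1$, $U\ge0$, $U(0)\le K$, $|\nabla U|\le K(1+|x|)$, $|\Delta U|\le K$, and likewise for $V$.

We write **(H′)** if also $|D^2U|,|D^2V|\le K$. The case $U=V=0$ is allowed.

The symbol $\sum$ without an index means the sum over $\rho=u,v$. Let $\mathcal P_2$ be the probability measures with finite second moment, and let $\mathbf d$ be the product of the distances $W_2$ on $\mathcal P_2^2$. Put
$$
M=\max_\rho\|\rho\|_\infty,\quad \mathfrak m=\sum\int|x|^2\rho,\quad D=\sum\int\frac{|j_\rho|^2}{\rho},\quad S(\rho)=\int\rho\log\rho ,
$$
$$
\mathcal E(z)=\sum\int\frac{\rho^m}{m-1}+\int(uU+vV)+\frac12\|E\|_2^2 .
$$
For $m=1$ the first term of $\mathcal E$ is $\sum S(\rho)$. We set $\mathcal E=+\infty$ on measures without densities.

For $m<2$ the scaling of (1) preserves $L^{p_c}$, where $p_c=d(2-m)/2$. Measures are subcritical for $m>m_c:=2-2/d$, critical for $m=m_c$, and supercritical for $m<m_c$.

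### Previous results

Kinderlehrer, Monsaingeon and Xu [KMX] consider smooth potentials satisfying (H) and $U,V\ge c|x|^2$. Their data lie in $\mathcal P_2^2\cap L^r$ with $r>\max\{m,2d/(d+1)\}$. They show that a subsequence of the JKO scheme converges to a weak solution $z\in C([0,\infty);\mathcal P_2^2)$. This solution has densities, $\rho^{m/2}\in L^2_{\rm loc}H^1$, $E\in L^\infty L^2$, and
$$
\mathcal E(z(t))\le\mathcal E(z^0)\ \text{ for a.e. }t,\qquad \|z(t)\|_p\le Ce^{Kt}\|z^0\|_p\quad(1\le p\le\infty).\tag{2}
$$
They suggest that their integrability threshold is sharp, and they leave uniqueness and monotonicity of the energy open.

The strongest related results that I know are the following.

- For $m=1$, the system is well posed in $L^p$, $d/2<p<d$ [KO]. It is well posed locally, or for small data, in a range of critical Besov spaces [ZLC, IO]. Morrey spaces are treated for one species in [Bi]. These theories exclude point charges when $d\ge3$.
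- For one attracting species, Lisini and Mainini [LM] prove sharp smoothing, the energy identity and uniqueness. They allow measure data for $m>m_c$, and finite-energy data of subcritical mass for $m=m_c$.
- For $m=1$, weak solutions with finite entropy and Fisher information are unique on the two-dimensional torus [JNS]. Weak–strong uniqueness for one species in $\mathbb R^3$ is treated in [LL].
- Uniqueness with atoms is known for the planar Navier–Stokes and Keller–Segel equations [GG, BM], where measures are critical.

### Results

**Definition.** A *solution* is a curve $z\in C([0,\infty);\mathcal P_2^2)$ that has densities for $t>0$ and solves (1) in distributions for $t>0$. We also require that, for all $0<s<T<\infty$,
$$
\rho^{m/2}\in L^2(s,T;H^1),\qquad E\in L^2(s,T;L^2),\qquad \int_s^TD\,dt<\infty .
$$

No bound is imposed as $s\to0$.

The solutions of [KMX] belong to this class. Indeed, their discrete Euler–Lagrange equation and total square distance estimate give $|\iint j_h\cdot\zeta|\le C(\iint\rho_h|\zeta|^2)^{1/2}$ for test fields $\zeta$. They prove that $j_h$ and $\rho_h$ converge, so $\int D\,dt<\infty$.

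**Theorem A (all measures).** *Let $d\ge3$, $m\ge1$ and $\alpha=d/(d(m-1)+2)$.*

1. *Every $z^0\in\mathcal P_2^2$ is the initial value of a solution with $\mathcal E(z(t))\le\mathcal E(z^0)$. If $z^0\in L^p$, $1\le p\le\infty$, this solution satisfies $\sup_{t}\|z(t)\|_p\le C(1+\|z^0\|_p)$.*
2. *Every solution satisfies, with $C=C(d,m,K)$,*
$$M(t)\le C(1+t^{-\alpha})\qquad(t>0),\tag{3}$$
$$\mathcal E(z(t))+\int_s^tD=\mathcal E(z(s))\qquad(0<s<t).\tag{4}$$
*For each $0<\gamma<\min(\alpha,1)/d$, with $C$ depending also on $\gamma$ and a bound for $\mathfrak m(0)$,*
$$\mathbf d(z(t),z(0))\le\int_0^tD^{1/2}\le Ct^\gamma\qquad(t\le1).\tag{5}$$
*For the solutions of part 1 and those of [KMX], (4) also holds at $s=0$.*
3. *If $z_n$ are solutions and $z_n(0)\to z^0$ in $\mathcal P_2^2$, then a subsequence converges narrowly, at every time, to a solution starting from $z^0$.*

Thus existence requires no integrability, finite energy or confinement. By (5), the fluxes are integrable up to $t=0$. The exponent $\alpha$ is attained when $U=V=0$ and $u=v$ is the heat kernel or the Barenblatt solution.

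**Theorem B (subcritical and critical uniqueness).**

1. *For each datum, at most one solution satisfies $\int_0^1M\,dt<\infty$. This condition holds for every solution if $m>m_c$. If $m\le m_c$, it holds for every solution bounded near $t=0$ in some $L^p$ with $p>p_c$.*
2. *If $m>m_c$ and (H′) holds, any two solutions satisfy $\mathbf d(z(t),z'(t))\le Ce^{Ct}\,\mathbf d(z(0),z'(0))$.*
3. *Let $m\le m_c$ and $k=2/(2-m)\in[2,d]$. Assume (H′) and*
$$\omega(R):=\sup_{x,\ r\le R}r^{k-d}(u^0+v^0)(B_r(x))\longrightarrow0\quad(R\to0).\tag{6}$$
*Then exactly one solution starting from $z^0$ satisfies $\limsup_{t\to0}tM(t)<\infty$.*

For $d=3$ we have $p_c\le3/2$. Part 1 therefore covers all the data and potentials of [KMX], and their whole JKO family converges. Condition (6) holds for all data in $L^{p_c}$. For $m=m_c$ it says only that $z^0$ has no atoms.

**Theorem C (supercritical uniqueness).** *Let $d=3$, $m=1$, and assume (H′). Let*
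$$u^0=\sum_{i\in I_+}a_i\delta_{x_i},\qquad v^0=\sum_{i\in I_-}a_i\delta_{x_i}$$
*be probability measures with finite, disjoint supports. Then there is exactly one solution. Consequently, the data with a unique solution form a dense $G_\delta$ subset of $\mathcal P_2^2$.*

To my knowledge, the principal new results are Theorem A for $m\le m_c$, Theorem B(3) for $m>1$, and Theorem C. Theorem B(1) adapts the method of [Lo, CLM, LM] to two species. Uniqueness for every measure when $m\le m_c$ is not proved here.

The proof of Theorem C uses the modulated free energy of [BJW], the stress tensor as in [Se], and a splitting by atoms as in [GG]. The bound $1/t$ and the expanding ball come from the one-species equation without diffusion [BLL, SV].

## 2. Tools

**Fields.** Let $w\in L^1\cap L^\infty$ and $F=E[w]$. Then $F\in H^1$, $\|\nabla F\|_2=\|w\|_2$, and $\|F\|_\infty\le C\|w\|_1^{1/d}\|w\|_\infty^{1-1/d}$.

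The tensor $\mathsf T(F)=F\otimes F-\frac12|F|^2I$ has divergence $wF$. Hence, for every globally Lipschitz field $b$,
$$-\int w\,b\cdot F=\int\nabla b:\mathsf T(F).\tag{7}$$
Let $\mathbb Q$ be the $L^2$ projection onto gradients. If $\partial_tw+\operatorname{div}j=0$ with $j\in L^2_{t,x}$, then $\partial_tF=-\mathbb Qj$, and so
$$\tfrac12\tfrac d{dt}\|F\|_2^2=-\int F\cdot j.\tag{8}$$

**Transport.** For bounded probability densities, Loeper's inequality [Lo] reads
$$\|E[\rho-\rho']\|_2\le\max(\|\rho\|_\infty,\|\rho'\|_\infty)^{1/2}\,W_2(\rho,\rho').\tag{9}$$
Suppose $\partial_t\rho=\Delta\rho^m-\operatorname{div}(\rho b)$, with $\rho^m\in W^{1,1}$ and $b,\nabla\rho^m/\rho\in L^2(\rho\,dx\,dt)$. Suppose the same for $\rho',b'$. Then $W_2^2(\rho,\rho')$ is absolutely continuous, and for the optimal plan $\Pi$,
$$\tfrac12\tfrac d{dt}W_2^2(\rho,\rho')\le\int(x-y)\cdot(b(x)-b'(y))\,d\Pi .\tag{10}$$
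This follows from the formula for the derivative of $W_2^2$ and the displacement convexity of the internal energy [AGS, §§8.4, 10.1, 10.4].

**Hölder regularity.** Let $\rho\ge0$, with $\nabla\rho^m\in L^2_{\rm loc}$, solve $\partial_t\rho=\Delta\rho^m-\operatorname{div}(\rho b)$ in $(-1,0]\times B_2$. If $\rho,|b|\le L$, then $\|\rho(0)\|_{C^\theta(B_1)}\le C$, where $\theta\in(0,1)$ and $C$ depend only on $d,m,L$. See [LSU] for $m=1$ and [KZ] for $m>1$.

**Superposition** [Tr]. Let $\rho$ be a narrowly continuous probability solution of $\partial_t\rho=\Delta\rho-\operatorname{div}(\rho b)$ on $[0,T]$, with $\iint|b|\rho<\infty$. Then $\rho(t)$ is the law of a weak solution of $dX=b\,dt+\sqrt2\,dB$.

## 3. Proof of Theorem A

### 3.1 A chain rule

**Lemma 1.** *Let $\Phi(0)=\Phi'(0)=0$, with $\Phi''\ge0$ bounded and supported in $[\delta,n]\subset(0,\infty)$. Put $P(r)=r\Phi'(r)-\Phi(r)$. For every solution, $\int\Phi(\rho)$ is locally absolutely continuous on $(0,\infty)$, and*
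$$\frac d{dt}\int\Phi(\rho)=\int\nabla\Phi'(\rho)\cdot j_\rho=-\int\nabla\Phi'(\rho)\cdot\nabla\rho^m-\int P(\rho)\operatorname{div}b_\rho .$$

*Proof.* A subscript $\varepsilon$ denotes spatial mollification. The first equality holds for $\rho_\varepsilon$ and $j_\varepsilon$. Put $f=\rho^{m/2}$, and let $\langle\cdot\rangle$ be the average over $B_\varepsilon(x)$. We claim that
$$|\nabla\rho_\varepsilon|^2\le C\langle|\nabla f|^2\rangle\quad\text{on }\{\delta\le\rho_\varepsilon\le n\}.$$

If $m\le2$, then $\nabla\rho=\frac2m\rho^{1-m/2}\nabla f$. The claim follows from Cauchy–Schwarz and $(\rho^{2-m})_\varepsilon\le\rho_\varepsilon^{2-m}$.

If $m>2$, put $c=\langle f\rangle^{2/m}\ge\langle\rho\rangle\ge\delta/C$. Then $|\rho-c|\le c^{1-m/2}|f-\langle f\rangle|$. The claim follows from $|\nabla\rho_\varepsilon|\le C\varepsilon^{-1}\langle|\rho-c|\rangle$ and Poincaré's inequality.

Hence $\nabla\Phi'(\rho_\varepsilon)\rightharpoonup\nabla\Phi'(\rho)$ in $L^2_{t,x}$. Take $\chi\in C_c(0,\infty)$ equal to $1$ on $[\delta,n]$. Since $|j_\varepsilon|^2\le\rho_\varepsilon(|j|^2/\rho)_\varepsilon$, generalized dominated convergence gives $\chi(\rho_\varepsilon)j_\varepsilon\to\chi(\rho)j$ in $L^2_{t,x}$. This proves the first equality.

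For the second, write $\rho\nabla\Phi'(\rho)=\nabla P(\rho)$ and integrate by parts. This is legitimate because $P(\rho)\in H^1\cap L^\infty$ vanishes outside $\{\rho>\delta\}$, a set of finite measure on which $b_\rho\in L^2$. Moreover $b_\rho\in L^2_{\rm loc}$ and $\operatorname{div}b_\rho\in L^1+L^\infty$. ∎

Adding the two species gives
$$\frac d{dt}\sum\int\Phi(\rho)+\sum\int\nabla\Phi'(\rho)\cdot\nabla\rho^m+\int(P(u)-P(v))(u-v)\le K\sum\int P(\rho).\tag{11}$$
The third term is nonnegative because $P$ is nondecreasing. This sign is also used in [KMX].

### 3.2 Smoothing

Let $N_q=\sum\int\rho^q$ with $q>1$. Take $\Phi''=q(q-1)r^{q-2}1_{[\delta,n]}$ in (11) and let $\delta\to0$. In the limit $P\le(q-1)\Phi$. Apply Gronwall's lemma and let $n\to\infty$. For $0<s<t$ we obtain
$$N_q(t)+\frac{4mq(q-1)}{(m+q-1)^2}\sum\int_s^t\|\nabla\rho^{(m+q-1)/2}\|_2^2\le e^{K(q-1)(t-s)}N_q(s).\tag{12}$$

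We now use Moser's iteration. Put $\kappa=d/(d-2)$ and $q^+=\kappa(m+q-1)$. Sobolev's inequality and (12), used for both $q$ and $q^+$, give
$$N_{q^+}(s+\tau)^{1/\kappa}\le C\tau^{-1}e^{Cq\tau}N_q(s).$$
Here $C$ is uniform for $q$ bounded away from $1$.

Iterate with $q_0=q$, $q_{l+1}=q_l^+$ and time steps $2^{-l-1}\tau$. With $q_*=d(m-1)/2$ we have $q_l+q_*=\kappa^l(q+q_*)$. Also $\sum_{l\ge0}\kappa^{-l}=d/2$. Therefore
$$M(s+\tau)^{q+q_*}\le C_q\,\tau^{-d/2}N_q(s)\qquad(0<\tau\le1).\tag{13}$$

By Sobolev's inequality, $N_{\kappa m}(s)<\infty$ for a.e. $s$. So $M$ is locally bounded on $(0,\infty)$, and $L=\sup_{0<\tau\le1}\tau^\alpha M(s+\tau)$ is finite for every $s>0$.

Apply (13) with $q=2$ on $[s+\tau/2,s+\tau]$, and use $N_2\le2M$. Since $\alpha(1+q_*)=d/2$, this gives $L^{2+q_*}\le CL$. Thus $L\le C$ for every $s>0$, which proves (3).

Letting $q\to\infty$ in (12) also gives
$$M(t)\le e^{K(t-s)}M(s).\tag{14}$$

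### 3.3 Entropy and energy

Fix $0<s<T$ and $n>\sup_{[s,T]}M$. For $\Phi''=r^{-1}1_{[\delta,n]}$ and $r\le n$,
$$\Phi(r)+r(1+\log\delta)=r\log\max(r,\delta)+\min(r,\delta).$$
Mass is conserved, so letting $\delta\to0$ in (11) yields
$$\frac4m\sum\int_s^T\|\nabla\rho^{m/2}\|_2^2\le\sum\big[S(\rho(s))-S(\rho(T))\big]+2K(T-s).\tag{15}$$

On $(s,T)$ we have $\sqrt\rho\,b_\rho\in L^2_{t,x}$. Hence $\nabla\rho^m/\sqrt\rho\in L^2_{t,x}$. Use the first equality of Lemma 1 with $\Phi''=mr^{m-2}1_{[\delta,n]}$, and let $\delta\to0$. The internal energy then has derivative $\sum\int j_\rho\cdot\nabla\rho^m/\rho$.

The potential energy has derivative $\int(j_u\cdot\nabla U+j_v\cdot\nabla V)$. By (8), the field energy has derivative $-\int E\cdot(j_u-j_v)$. The three derivatives add up to $-D$, which proves (4).

### 3.4 The initial layer

When $m=1$ and $d\ge4$, (3) gives no integrable bound for $\|E\|_2^2$. We obtain one from the third term of (11).

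Take $\Phi''=r^{-1}1_{[1,n]}$ with $n$ large. Then $0\le\Phi(r)\le r\log_+r$, and $P(r)=(r-1)_+$ for $r\le n$. With $w=u-v$ we have $(P(u)-P(v))w\ge w^2-|w|$. So (11) and (3) give
$$\int_t^{2t}\|w\|_2^2\le C\log(e/t)\qquad(t\le1).$$
The Hardy–Littlewood–Sobolev inequality and $\|w\|_1\le2$ give
$$\|E\|_2^2\le C\|w\|_{2d/(d+2)}^2\le C\|w\|_2^{2(1-2/d)}.$$
By Hölder's inequality, $\int_t^{2t}\|E\|_2^2\le Ct^{2/d}\log(e/t)$. By (3), $N_m\le 2M^{m-1}\le Ct^{2\alpha/d-1}$. Summing over dyadic intervals,
$$\int_0^t\big(\|E\|_2^2+N_m+\log_+M\big)\le Ct^{2\gamma}\qquad(t\le1).\tag{16}$$

Next, (7) with $b=x$ gives
$$\mathfrak m'=2dN_m+(d-2)\|E\|_2^2-2\int x\cdot(u\nabla U+v\nabla V).$$
By (16), (3) and Gronwall's lemma, $\mathfrak m(t)\le Ce^{Ct}(1+\mathfrak m(0))$.

Since $\mathcal E$ is nonincreasing, (16) now gives
$$\mathcal E(z(t))\le \frac1t\int_0^t\mathcal E\le Ct^{2\gamma-1}.$$
Also $\mathcal E\ge\frac12\|E\|_2^2-C(1+\mathfrak m)$. By (4),
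$$\|E(t)\|_2^2+\int_t^{2t}D\le Ct^{2\gamma-1}\qquad(t\le1).\tag{17}$$
Thus $\int_t^{2t}D^{1/2}\le Ct^\gamma$. The metric speed of $z$ is at most $D^{1/2}$, so dyadic summation proves (5).

### 3.5 Compactness and existence

We prove part 3, allowing also potentials $U_n,V_n$ that satisfy (H) uniformly and converge in $C^1_{\rm loc}$.

By (4), (5) and (17), the $z_n$ are equicontinuous for $\mathbf d$ on bounded intervals. Their second moments are bounded there. So a subsequence converges narrowly, at each time, to a curve $z$. By lower semicontinuity of $W_2$, this curve is $\mathbf d$-continuous, and $z(0)=z^0$.

By (3), $E_n(t)\to E(t)$ locally uniformly for $t>0$. By (3) and (15), $\nabla\rho_n^{m/2}$ and $\nabla\rho_n^m$ are bounded in $L^2(s,T;L^2)$. Moreover,
$$\|\rho_n(\cdot+h)-\rho_n\|_{2m}^{2m}\le|h|^2\|\nabla\rho_n^m\|_2^2 .$$
Each fixed spatial mollification of $\rho_n$ converges pointwise, so $\rho_n\to\rho$ strongly in $L^{2m}_{\rm loc}$. Hence the fluxes converge in distributions. Since $\iint|j|^2/\rho$ is lower semicontinuous, $z$ is a solution.

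For part 1, apply [KMX] with
$$z_n^0=(z^0)_{1/n},\qquad U_n=U_{1/n}+|x|^2/n,\qquad V_n=V_{1/n}+|x|^2/n,$$
and pass to the limit. The $L^p$ bound follows from (2) for $t\le1$ and from (3) for $t\ge1$.

Jensen's inequality gives $\limsup\mathcal E_n(z_n^0)\le\mathcal E(z^0)$. The energy is lower semicontinuous under narrow convergence with bounded second moments. So (2) gives $\mathcal E(z(t))\le\mathcal E(z^0)$. For any solution with this property, lower semicontinuity gives $\mathcal E(z(t))\to\mathcal E(z^0)$ as $t\to0$. Hence (4) holds at $s=0$. ∎

## 4. Proof of Theorem B

For two solutions put $Y=\mathbf d(z,z')^2$ and $M_*=\max(M,M')$. By (9) and (10),
$$\frac12\frac{dY}{dt}\le\sum\int(x-y)\cdot(b_\rho(x)-b_\rho(y))\,d\Pi_\rho+2M_*Y.\tag{18}$$

**Part 1.** The field $b_\rho$ is a gradient. Its divergence is bounded by $C(1+M)$, and its size by $C(1+M)(1+|x|)$. The interior log-Lipschitz estimate for Poisson's equation, on a ball of radius comparable to $1+|x|$, gives
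$$|b_\rho(x)-b_\rho(y)|\le C(1+M)|x-y|\log\Big(e+\frac{1+|x|^2}{|x-y|^2}\Big).$$
For $|x-y|>1+|x|$ this follows directly from the growth bound.

Jensen's inequality in (18) yields
$$\frac{dY}{dt}\le C(1+M_*)\,Y\log\big(e+(2+\mathfrak m)/Y\big).$$
If $Y(0)=0$ and $M_*\in L^1(0,1)$, Osgood's lemma gives $Y\equiv0$.

If $m>m_c$, then $\alpha<1$, so $M$ is integrable by (3). If $z$ is bounded in $L^p$ with $p>p_c\ge1$, then (13) gives $M\le Ct^{-d/(2p+d(m-1))}$, which is integrable. ∎

From now on assume (H′). Then (18) gives
$$\frac12\frac{dY}{dt}\le(K+\|\nabla E\|_\infty+2M_*)\,Y.\tag{19}$$
Write $[\cdot]_\theta$ for the Hölder seminorm, and put $\mu(t,r)=\sup_x(u+v)(t)(B_r(x))$. Splitting the singular integral for $\nabla E$ at any radius $r>0$ gives
$$M+\|\nabla E\|_\infty\le Cr^\theta\sum[\rho]_\theta+C\int_r^\infty\mu(t,\lambda)\lambda^{-d-1}d\lambda .\tag{20}$$

**Lemma 2.** *Let $\rho\ge0$, with $\nabla\rho^m\in L^2_{\rm loc}$, solve $\partial_t\rho=\Delta\rho^m-\operatorname{div}(\rho(F-\nabla U))$ on $[t-\tau,t]$, where $\tau\le1$. Let $\Lambda>0$ and $r^2=\tau\Lambda^{m-1}$. If $\rho\le L\Lambda$ and $|F|\le Lr/\tau$, then $[\rho(t)]_\theta\le C\Lambda r^{-\theta}$. Here $\theta$ and $C$ depend only on $d,m,K,L$.*

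*Proof.* Let $\dot X=-\nabla U(X)$, with $X(t)$ arbitrary. The function $\Lambda^{-1}\rho(t+\tau s,X(t+\tau s)+ry)$ solves an equation of the same form, with total drift bounded by $L+K|y|$. Apply the Hölder estimate of §2. ∎

**Part 2.** For $t\le1$, apply Lemma 2 with $\tau=t/2$ and $\Lambda=t^{-\alpha}$. Then $r$ is comparable to $t^{\alpha/d}$. The drift condition holds because $\|E\|_\infty\le Ct^{\alpha/d-\alpha}$ and $\alpha<1$.

By (20) and $\mu\le2$, we get $\|\nabla E\|_\infty\le Ct^{-\alpha}$. By time translation, $\|\nabla E\|_\infty\le C$ for $t\ge1$. Integrating (19) proves the claim. ∎

**Lemma 3.** *Let $m\le m_c$ and assume (6). Given $L,\varepsilon>0$, there is $T>0$, depending only on $L,\varepsilon,d,m,K$ and an upper bound for the function $\omega$, with the following property. If $tM\le L$ on $(0,T']$ and $T'\le T$, then $t(M+\|\nabla E\|_\infty)\le\varepsilon$ on $(0,T']$.*

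*Proof.* In this proof $C$ depends only on $d,m,K,L$. Fix $R\le1$ with $\omega(R)\le1$, and put
$$\ell(t)=t^{1/k}+\int_0^t\|E\|_\infty .$$
Since $\|E\|_\infty\le Ct^{1/d-1}$, we have $\ell\le Ct^{1/d}$. Choose $T\le1$ so small that $\ell\le R$ and $R^{1-d}\le T^{1/k-1}$.

Let $r\ge\ell(t)$ and $\dot X=-\nabla U(X)$. Test the equation for $u$ with $\phi=(1+|x-X(s)|^2/r^2)^{-d}$. This gives
$$\frac d{ds}\int u\phi\le C\big(1+r^{-2}M^{m-1}+r^{-1}\|E\|_\infty\big)\int u\phi .$$
The coefficient has integral at most $C$ on $(0,t)$, because $\int_0^tM^{m-1}\le Ct^{2/k}$. The same argument applies to $v$. Covering $\mathbb R^d$ by balls of radius $r$, we obtain
$$\mu(t,r)\le C\mu(0,r)\le C\omega(R)\,r^{d-k}\qquad(\ell(t)\le r\le R).\tag{21}$$

Now split the integral defining $E$ at the radii $\ell$ and $R$. Using $\ell\ge t^{1/k}$,
$$\|E\|_\infty\le CM^{1-1/d}\mu(t,\ell)^{1/d}+C\ell^{1-k}+CR^{1-d}\le Ct^{1/d-1}\ell^{1-k/d}.$$
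The same bound holds for $\dot\ell$, so $\frac d{dt}\ell^{k/d}\le Ct^{1/d-1}$. It follows that $\ell\le Ct^{1/k}$ and $\|E\|_\infty\le Ct^{1/k-1}$. In particular, $\mu(t,r)\le C\omega(R)r^{d-k}$ for all $t^{1/k}\le r\le R$.

Lemma 2, with $\tau=t/2$ and $\Lambda=1/t$, now gives $[\rho(t)]_\theta\le Ct^{-1-\theta/k}$. Use (20) with $r=ht^{1/k}$, where $h\le1$:
$$t(M+\|\nabla E\|_\infty)\le C\big(h^\theta+h^{-d}\omega(R)+tR^{-d}\big).$$
Choose first $h$, then $R$, then $T$ small. ∎

**Part 3.** Mollification does not increase $\omega$. So Lemma 3, with $L=1$ and $\varepsilon=1/4$, applies to the approximations of §3.5 with a common $T$. We may assume $e^{KT}\le2$.

Each approximation has bounded data, so $tM\le1$ for small $t$. If this bound holds on $(0,T']$ with $T'\le T$, then Lemma 3 and (14) extend it to $(0,2T']$. It therefore holds on $(0,T]$, and it passes to the limit. This proves existence.

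For uniqueness, apply Lemma 3 to both solutions with $3\varepsilon<\gamma$. By (19) and (5), for small $t$,
$$Y(t)\le C(t/s)^{6\varepsilon}Y(s)\le C(t/s)^{6\varepsilon}s^{2\gamma}\longrightarrow0\quad(s\to0).$$
Part 1 extends the equality of the solutions to all times. ∎

## 5. One point charge

In §§5–6, $d=3$ and $m=1$. The next proposition shows that near a point charge every solution is very close to one fixed radial profile.

**Proposition 4.** *For each $a>0$ there are radial nonincreasing functions $\Gamma_a(t)$, $t>0$, with $0\le\Gamma_a(t)\le1/t$ and mass at most $a$, that have the following property.*

*Let $\rho(t)$, $0<t\le T$, be a narrowly continuous curve of densities of mass $a$, with $\sqrt\rho\in L^2_{\rm loc}((0,T];H^1)$. Suppose that*
$$\partial_t\rho=\Delta\rho-\operatorname{div}\big(\rho(E[\rho]+f)\big),$$
$$\rho\le\frac1t+C,\qquad\int|x|^4\rho\le Ct^{4/3},\qquad\int\rho|f|^2\le Ct^{2/3}.\tag{22}$$
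*Then $\|E[\rho(t)-\Gamma_a(t)]\|_2^2\le C't^{5/3}$.*

*Proof.* Put $\xi=E[\rho]-\nabla\log\rho$, so that the flux is $\rho(\xi+f)$. We have $\xi+f\in L^2(\rho\,dx\,dt)$ locally in time. The functionals below can therefore be differentiated as in §3.3. Define
$$\mathcal F_t(\rho)=S(\rho)+\frac12\|E[\rho]\|_2^2+\frac1{6t}\int|x|^2\rho,$$
$$\mathcal H(\rho|\bar\rho)=\int\rho\log\frac\rho{\bar\rho}+\frac12\|E[\rho-\bar\rho]\|_2^2 .$$

Among densities of mass $a$, the functional $\mathcal F_t$ has a unique minimizer $\pi_t$. This is the classical Poisson–Boltzmann state [Do]. It is radial and satisfies
$$\pi_t=c_t\exp(-G*\pi_t-|x|^2/6t).$$
In particular it is a Schwartz function. At its maximum, $0\ge\Delta\log\pi_t=\pi_t-1/t$, so $\pi_t\le1/t$. The equation for $\pi_t$ also gives
$$J(t):=\mathcal H(\rho(t)|\pi_t)=\mathcal F_t(\rho(t))-\mathcal F_t(\pi_t).$$

**Step 1: $J(t)\to0$ as $t\to0$.** Put $\nu=t^{1/3}$ and $\sigma_t(y)=t\rho(t,\nu y)$. Define
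$$I(\sigma)=\frac12\|E[\sigma]\|_2^2+\frac16\int|y|^2\sigma,$$
$$\mathcal G(t)=\nu S(\sigma_t)+I(\sigma_t)=\nu\big(\mathcal F_t(\rho(t))+a\log t\big).$$
Let $B$ be the centered ball of volume $a$, and put $I_*=I(1_B)$. The function $G*1_B+|y|^2/6$ is constant on $B$ and larger outside. So, for $\sigma\ge0$ of mass $a$,
$$I(\sigma)\ge I_*+\tfrac12\|E[\sigma-1_B]\|_2^2.\tag{23}$$

Put $g=\xi-x/3t$. By (7), $\int\rho\,\xi\cdot x=3a+\frac12\|E[\rho]\|_2^2$. Hence
$$
\begin{aligned}
\frac d{dt}\mathcal F_t(\rho)&=-\int\rho\,g\cdot(\xi+f)-\frac1{6t^2}\int|x|^2\rho\\
&=-\int\rho\,g\cdot(g+f)-\frac{3a+\mathcal F_t(\rho)-S(\rho)}{3t}.
\end{aligned}
$$
By (22), $S(\sigma_t)\le a\log(1+Ct)$. Therefore
$$\dot{\mathcal G}=\dot\nu\, S(\sigma_t)-\nu\int\rho\,g\cdot(g+f)\le-\frac\nu2\int\rho|g|^2+Ct^{1/3}.\tag{24}$$
By (22), $\mathcal G$ is bounded, so $\nu\int\rho|g|^2$ is integrable at $t=0$. Along some sequence $t_n\to0$ we thus have
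$$\int\sigma_t\,\big|E[\sigma_t]-y/3-\nu\nabla\log\sigma_t\big|^2=t^{4/3}\int\rho|g|^2\longrightarrow0 .$$

Pass to a weak-$*$ limit $\sigma$ of $\sigma_{t_n}$. By (22), $0\le\sigma\le1$, the mass of $\sigma$ is $a$, and $I(\sigma_{t_n})\to I(\sigma)$. The fields converge locally uniformly, and $\nu\nabla\sigma_t\to0$ in distributions. Hence
$$E[\sigma]=y/3\quad\text{a.e. on }\{\sigma>0\}.$$

We claim that $\sigma=1_B$. Let $R$ be an antisymmetric matrix and put $\zeta=Ry\cdot E[\sigma]$. Since $R(y-y')\cdot\nabla G(y-y')=0$, we have $\zeta=-\operatorname{div}G*(\sigma Ry)$. Thus $\nabla\zeta=\mathbb Q(\sigma Ry)\in L^2$.

Now $\zeta=0$ a.e. on $\{\sigma>0\}$, and hence $\nabla\zeta=0$ a.e. on that set. So
$$\|\nabla\zeta\|_2^2=\int\sigma\,Ry\cdot\nabla\zeta=0 .$$
Therefore $\operatorname{div}(\sigma Ry)=0$ for every $R$, which means that $\sigma$ is radial. By Newton's theorem, $E[\sigma](y)=y/3$ says that $\sigma$ has mean $1$ on $B_{|y|}$. Since $\sigma\le1$, the claim follows.

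Thus $\mathcal G(t_n)\to I_*$, and (24) gives $\mathcal G(t)\le I_*+Ct^{4/3}$.

The rescaled state $\tilde\pi_t(y)=t\pi_t(\nu y)$ minimizes $\nu S+I$. Since $S(1_B)=0$, we get $\nu S(\tilde\pi_t)+I(\tilde\pi_t)\le I_*$. So the second moments of $\tilde\pi_t$ stay bounded, and its entropy stays bounded below. By (23), $\tilde\pi_t\rightharpoonup1_B$, and lower semicontinuity gives $\liminf S(\tilde\pi_t)\ge0$. Since $I(\tilde\pi_t)\ge I_*$,
$$0\le J(t)=\nu^{-1}\big(\mathcal G(t)-\nu S(\tilde\pi_t)-I(\tilde\pi_t)\big)\le Ct-S(\tilde\pi_t).$$
Hence $J(t)\to0$.

**Step 2: radial reference solutions.** Fix $s>0$. Let $\bar\rho=\bar\rho^{\,s}$ solve
$$\partial_t\bar\rho=\Delta\bar\rho-\bar E\cdot\nabla\bar\rho-\bar\rho^2,\qquad\bar E=E[\bar\rho],\qquad\bar\rho(s)=\pi_s .$$
Duhamel's formula gives a local radial solution in the Schwartz class, of mass $a$. The maximum principle gives $0<\bar\rho\le1/t$, so the solution is global. Put $\bar\xi=\bar E-\nabla\log\bar\rho$. Then $\bar\xi(s)=x/3s$.

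We first check that $\nabla\bar\xi$ is bounded on compact time intervals. Write $\bar\rho=h\,\tau^{-3/2}e^{-|x|^2/4\tau}$ with $\tau=t+s/2$. Then
$$\partial_th=\Delta h-(x/\tau+\bar E)\cdot\nabla h+(x\cdot\bar E/2\tau-\bar\rho)h,\qquad h(s)=ce^{-G*\pi_s}.$$
The zeroth-order coefficient and the gradient of the drift are bounded, together with all their derivatives. So $h$, $1/h$ and the spatial derivatives of $h$ are bounded. This bounds $\nabla\bar\xi$.

We claim that
$$\nabla\bar\xi:\mathsf T(F)\le0\qquad\text{for every }F\in\mathbb R^3.\tag{25}$$
Write $r=|x|$, $\bar E=Ax$ and $\bar\xi=\beta x$. Then $3A$ is the mean of $\bar\rho$ on $B_r$. In particular $0\le A\le1/3t$ and $rA_r=\bar\rho-3A$.

The matrix $\nabla\bar\xi$ has eigenvalues $\beta$, $\beta$ and $p=\partial_r(r\beta)$. Inequality (25) says that each eigenvalue is at most half the trace. This is equivalent to
$$p\ge0\quad\text{and}\quad q:=2\beta-p\ge0 .$$

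Radial fields are gradients, so $\partial_t\bar E=-\bar\rho\bar\xi$. Consequently
$$\partial_t\bar\xi=-\bar\rho\bar\xi+\nabla\big(\operatorname{div}\bar\xi+\bar\xi\cdot\bar E-|\bar\xi|^2\big).$$
With $\mathcal L=\partial_t-\partial_r^2-\frac2r\partial_r-(A-2\beta)r\partial_r$, this gives
$$
\begin{aligned}
\mathcal L\beta&=\tfrac2r\beta_r-2\beta^2-A\beta,\\
\mathcal Lp&=\tfrac4{r^2}(\beta-p)-(2p+A)p+(3A-\bar\rho)(2\beta-p),\\
\mathcal Lq&=\tfrac8{r^2}(p-\beta)+2p^2-4\beta^2-(4A-\bar\rho)q .
\end{aligned}
$$
The unknowns are bounded and the drift grows at most linearly, so the maximum principle applies.

The first equation is a radial parabolic equation on $\mathbb R^5$. Since $A\le1/3t$, the function $1/3t$ is a subsolution. Hence $\beta\ge1/3t\ge A$. It follows that $\bar\rho_r=r(A-\beta)\bar\rho\le0$, and so $\bar\rho\le3A$.

At $t=s$ and at $r=0$ we have $p=q=\beta>0$. Where $p<0$, the second equation gives $\mathcal Lp\ge-(2p+A)p$. Where $q<0$, we have $p>2\beta>0$, and the third equation gives $\mathcal Lq\ge0$. Therefore $p,q\ge0$, which proves (25).

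**Step 3: comparison.** Let $F=E[\rho-\bar\rho]$, so that $\xi-\bar\xi=F-\nabla\log(\rho/\bar\rho)$. By (7) and (8),
$$
\begin{aligned}
\frac d{dt}\int\rho\log\frac\rho{\bar\rho}&=\int\rho\,\nabla\log\frac\rho{\bar\rho}\cdot(\xi-\bar\xi+f),\\
\frac12\frac d{dt}\|F\|_2^2&=-\int\rho\,F\cdot(\xi-\bar\xi+f)+\int\nabla\bar\xi:\mathsf T(F).
\end{aligned}
$$
Adding these and using (25),
$$\frac d{dt}\mathcal H(\rho|\bar\rho)\le-\int\rho\,(\xi-\bar\xi)\cdot(\xi-\bar\xi+f)\le\frac14\int\rho|f|^2\le Ct^{2/3}.$$
The relative entropy is nonnegative, so
$$\tfrac12\|E[\rho(t)-\bar\rho^{\,s}(t)]\|_2^2\le J(s)+Ct^{5/3}.$$

For each $t$, let $\Gamma_a(t)$ be a weak-$*$ limit point of $\bar\rho^{\,s}(t)$ as $s\to0$. This choice does not depend on $\rho$, and $\Gamma_a(t)$ has the stated properties. Step 1 and Fatou's lemma complete the proof. ∎

## 6. Proof of Theorem C

Existence follows from Theorem A. For uniqueness we use the inequality
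$$\|E[w]\|_\infty\le C\|w\|_\infty^{3/5}\|E[w]\|_2^{2/5}.\tag{26}$$
To prove it, note that by Newton's theorem $E[w](x)$ differs from its mean on $B_r(x)$ by at most $Cr\|w\|_\infty$. That mean is at most $Cr^{-3/2}\|E[w]\|_2$. Now optimize in $r$.

Below, $z$ is any solution with the given data, and $t$ is small.

**Step 1: separating the charges.** Use (3), (17) with $\gamma=3/10$, and (26). They give
$$\|E\|_\infty\le Ct^{-9/10-2/25}=Ct^{-49/50},$$
which is integrable at $t=0$. The superposition principle therefore applies to $u$ and to $v$.

For $i\in I_+$ (respectively $I_-$), let $\rho_i(t)$ be the law at time $t$ of the process for $u$ (respectively $v$), restricted to the event $\{X_0=x_i\}$. Then $u=\sum_{I_+}\rho_i$ and $v=\sum_{I_-}\rho_i$.

Put $(\epsilon_i,U_i)=(1,U)$ on $I_+$ and $(\epsilon_i,U_i)=(-1,V)$ on $I_-$. Each $\rho_i$ has mass $a_i$ and solves
$$\partial_t\rho_i=\Delta\rho_i-\operatorname{div}(\rho_ib_i),\qquad b_i=E[\rho_i]+f_i,$$
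$$f_i=-\nabla U_i+\sum_{l\ne i}\epsilon_i\epsilon_lE[\rho_l].$$
Away from $t=0$, $\rho_i$ is bounded and $\sqrt{\rho_i}\,b_i\in L^2_{t,x}$. The $L^2$ and entropy estimates for the heat equation then give $\rho_i,\sqrt{\rho_i}\in L^2_{\rm loc}H^1$.

On $\{X_0=x_i\}$, Gronwall's lemma gives
$$|X_t-x_i|\le C\Big(t+\int_0^t\|E\|_\infty+\sup_{s\le t}|B_s|\Big).\tag{27}$$
Let $3r_0$ be the least distance between the points $x_i$. By (27), the integral of $(1+|x|^2)\rho_i$ outside $B_{r_0/2}(x_i)$ is $O(t^N)$ for every $N$.

Lemma 2, with $\tau=t^2$ and $\Lambda=t^{-3/2}$, gives $[\rho_i(t)]_\theta\le Ct^{-3/2-\theta}$. By interpolation, $\rho_i=O(t^N)$ uniformly outside $B_{r_0}(x_i)$, for every $N$.

**Step 2: the hypotheses of Proposition 4.** Put $K'=K+1$. By Step 1, the set $\{\rho_i\ge1\}$ lies in $B_{r_0}(x_i)$, and there $\operatorname{div}b_i\ge\rho_i-K'$.

For $s>0$ put $c(t)=K'+1/(t-s)$. Testing the equation with $(\rho_i-c)_+$ gives
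$$\frac12\frac d{dt}\int(\rho_i-c)_+^2\le-\int(\rho_i-c)_+\big(\dot c+c(c-K')\big)\le0 .$$
The integral on the left vanishes for $t$ close to $s$. Letting $s\to0$, we obtain $\rho_i\le1/t+K'$.

Hence $\|E[\rho_i]\|_\infty\le Ct^{-2/3}$ for every $i$. Then (27) gives $\int|x-x_i|^4\rho_i\le Ct^{4/3}$.

Define the initial force on the $i$-th charge by
$$f_i^0=-\nabla U_i(x_i)+\sum_{l\ne i}\epsilon_i\epsilon_la_lE[\delta_{x_l}](x_i).$$
On $B_{r_0}(x_i)$ we have $|f_i-f_i^0|\le C(|x-x_i|+t^{1/3})$. Indeed, the kernel is smooth between $B_{r_0}(x_i)$ and $B_{r_0}(x_l)$, and the rest of $\rho_l$ is $O(t^N)$ in $L^1\cap L^\infty$. Outside that ball, $|f_i|\le C(|x|+t^{-2/3})$. Therefore
$$\int\rho_i|f_i-f_i^0|^2\le Ct^{2/3}.$$

So Proposition 4 applies to $\rho_i(t,x+x_i+tf_i^0)$. Put
$$\Gamma_i(t,x)=\Gamma_{a_i}(t,x-x_i-tf_i^0),\qquad\hat u=\sum_{I_+}\Gamma_i,\qquad\hat v=\sum_{I_-}\Gamma_i .$$
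These functions do not depend on the solution. By Proposition 4 and (26),
$$\|E[u-\hat u]\|_2^2\le Ct^{5/3},\qquad\|E[u-\hat u]\|_\infty\le Ct^{-4/15},\tag{28}$$
and likewise for $v$.

**Step 3: comparing two solutions.** Let $z$ and $z'$ be two solutions. Put $F_u=E[u-u']$, $F_v=E[v-v']$, and
$$Y=\sum\|F_\rho\|_2^2,\qquad Z=\sum\|\rho-\rho'\|_2^2=\sum\|\nabla F_\rho\|_2^2 .$$
By (28), $Y\le Ct^{5/3}$. By (8),
$$\frac12\frac{dY}{dt}=-Z-\sum\int(\rho-\rho')\,b_\rho\cdot F_\rho-\int u'(F_u-F_v)\cdot F_u-\int v'(F_v-F_u)\cdot F_v .$$

In $b_\rho$, replace $E$ by $E[\hat u-\hat v]$. In the last two integrals, replace $u',v'$ by $\hat u,\hat v$. To estimate the second replacement, write $u'-\hat u=\operatorname{div}E[u'-\hat u]$ and integrate by parts, and do the same for $v'$. By (28), the total error is at most
$$Ct^{-4/15}Z^{1/2}Y^{1/2}\le Z+Ct^{-8/15}Y.$$

Now use (7), (H′), the inequality $-(F_u-F_v)\cdot F_u\le\frac14|F_v|^2$, and its counterpart with $u,v$ exchanged. We obtain
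$$\frac12\frac{dY}{dt}\le Ct^{-8/15}Y+\sum_i\int Q_i .$$
For $i\in I_+$,
$$Q_i=\nabla E[\Gamma_i]:\big(\mathsf T(F_u)-\mathsf T(F_v)\big)+\tfrac14\Gamma_i|F_v|^2,$$
and for $i\in I_-$ the roles of $u$ and $v$ are exchanged.

Let $3A_i(x)$ be the mean of $\Gamma_i$ on the ball centered at $x_i+tf_i^0$ whose boundary passes through $x$. Since $\Gamma_i$ is radially nonincreasing, $\Gamma_i\le3A_i\le1/t$. The matrix $\nabla E[\Gamma_i]$ has eigenvalues $A_i$, $A_i$ and $\Gamma_i-2A_i$. Hence
$$Q_i\le\big(A_i-\tfrac12\Gamma_i\big)|F_u|^2+\big(2A_i-\tfrac14\Gamma_i\big)|F_v|^2\le2A_i\big(|F_u|^2+|F_v|^2\big)$$
for $i\in I_+$. The final bound also holds for $i\in I_-$.

Moreover $A_i\le C|x-x_i-tf_i^0|^{-3}$, and the centers stay separated. So $\sum_iA_i\le1/3t+C$, and
$$\frac{dY}{dt}\le\Big(\frac4{3t}+Ct^{-8/15}\Big)Y .$$
It follows that
$$Y(t)\le C(t/s)^{4/3}\,Y(s)\le Ct^{4/3}s^{1/3}\longrightarrow0\quad(s\to0).$$
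Thus $z=z'$ for small times, and by Theorem B(1) for all times.

**Step 4: generic uniqueness.** Fix a bounded metric for narrow convergence at all rational times. Let $\Theta(z^0)$ be the diameter of the set of solutions starting from $z^0$. By Theorem A(3), $\Theta$ is upper semicontinuous on $\mathcal P_2^2$. Hence $\{\Theta=0\}=\bigcap_n\{\Theta<1/n\}$ is a $G_\delta$ set. It contains the pairs with finite disjoint supports, which are dense. ∎

## References

- [AGS] L. Ambrosio, N. Gigli, G. Savaré, *Gradient Flows in Metric Spaces and in the Space of Probability Measures*, 2nd ed., Birkhäuser, 2008.
- [Bi] P. Biler, The Cauchy problem and self-similar solutions for a nonlinear parabolic equation, *Studia Math.* 114 (1995).
- [BJW] D. Bresch, P.-E. Jabin, Z. Wang, Modulated free energy and mean field limit, *Séminaire Laurent Schwartz* (2020).
- [BLL] A. Bertozzi, T. Laurent, F. Léger, Aggregation and spreading via the Newtonian potential: the dynamics of patch solutions, *Math. Models Methods Appl. Sci.* 22 (2012).
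- [BM] J. Bedrossian, N. Masmoudi, Existence, uniqueness and Lipschitz dependence for Patlak–Keller–Segel and Navier–Stokes in $\mathbb R^2$ with measure-valued initial data, *Arch. Ration. Mech. Anal.* 214 (2014).
- [CLM] J. A. Carrillo, S. Lisini, E. Mainini, Uniqueness for Keller–Segel-type chemotaxis models, *Discrete Contin. Dyn. Syst.* 34 (2014).
- [Do] J. Dolbeault, Stationary states in plasma physics: Maxwellian solutions of the Vlasov–Poisson system, *Math. Models Methods Appl. Sci.* 1 (1991).
- [GG] I. Gallagher, T. Gallay, Uniqueness for the two-dimensional Navier–Stokes equation with a measure as initial vorticity, *Math. Ann.* 332 (2005).
- [IO] T. Iwabuchi, T. Ogawa, Remarks on the ill-posedness results for the drift diffusion system, *RIMS Kôkyûroku Bessatsu* B56 (2016).
- [JNS] A. Jüngel, T. T. Nguyen, Z. Sun, Weak-weak stability for multi-species nonlocal cross-diffusion systems with endpoint Lorentz kernels, arXiv:2611.28932.
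- [KMX] D. Kinderlehrer, L. Monsaingeon, X. Xu, A Wasserstein gradient flow approach to Poisson–Nernst–Planck equations, *ESAIM Control Optim. Calc. Var.* 23 (2017).
- [KO] M. Kurokiba, T. Ogawa, Well-posedness for the drift-diffusion system in $L^p$ arising from the semiconductor device simulation, *J. Math. Anal. Appl.* 342 (2008).
- [KZ] I. Kim, Y. P. Zhang, Regularity properties of degenerate diffusion equations with drifts, *SIAM J. Math. Anal.* 50 (2018).
- [LL] L. Li, J.-G. Liu, On the propagation of chaos for three-dimensional Coulomb Brownian particles, arXiv:2611.04495.
- [LM] S. Lisini, E. Mainini, Smoothing effect and uniqueness for aggregation diffusion models, arXiv:2608.23734.
- [Lo] G. Loeper, Uniqueness of the solution to the Vlasov–Poisson system with bounded density, *J. Math. Pures Appl.* 86 (2006).
- [LSU] O. Ladyzhenskaya, V. Solonnikov, N. Ural'tseva, *Linear and Quasilinear Equations of Parabolic Type*, AMS, 1968.
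- [Se] S. Serfaty, Mean field limit for Coulomb-type flows (appendix with M. Duerinckx), *Duke Math. J.* 169 (2020).
- [SV] S. Serfaty, J. L. Vázquez, A mean field equation as limit of nonlinear diffusions with fractional Laplacian operators, *Calc. Var. Partial Differential Equations* 49 (2014).
- [Tr] D. Trevisan, Well-posedness of multidimensional diffusion processes with weakly differentiable coefficients, *Electron. J. Probab.* 21 (2016).
- [ZLC] J. Zhao, Q. Liu, S. Cui, Existence of solutions for the Debye–Hückel system with low regularity initial data, arXiv:1105.3844.
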